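\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title[Volumes of supermanifolds by cancellation]{Volumes of classical supermanifolds by cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}[1]{{\mathbf R}^{#1}}
\newcommand{\C}[1]{{\mathbf C}^{#1}}
\newcommand{\sph}{\mathbf S}
\newcommand{\pro}{\mathbf{CP}}
\newcommand{\st}{\mathbf V}
\newcommand{\un}{\mathbf U}
\newcommand{\gr}{\mathbf G}
\newcommand{\e}{\varepsilon}
\newcommand{\G}{\Gamma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{abstract}
We give a short proof of Voronov's theorem on the volume of the complex Stiefel supermanifold $\st_{r|s}(\C{n|m})$, which contains Berezin's vanishing theorem for the unitary supergroup. One linear odd vector field cancels even coordinates against odd ones. If an ordinary Stiefel manifold is left, its volume only has to be multiplied by a power of $2\pi$. Otherwise the empty set is left, and the volume is zero. The same argument applies to complex projective superspaces, to Grassmannians of even subspaces and to superspheres.
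\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Berezin integral has no positivity property, so a compact supermanifold can have volume zero. Berezin found that this happens for the unitary supergroup $\un(n|m)$ with $nm>0$. Voronov~\cite[Theorem~4]{V} extended the result to the Stiefel supermanifolds $\st_{r|s}(\C{n|m})$: their volume is zero if $rs>0$, and for $s=0$ it is an explicit product of reciprocal gamma functions. He gave similar formulas for the supersphere and the complex projective superspace (see also~\cite{CDS,LMS} for these two cases). He also observed that, apart from a factor determined by the dimension, all these formulas involve the ambient superspace only through the difference of its even and odd dimensions.

The proof in~\cite{V}, the only proof of the full statement known to us, presents the Stiefel supermanifold as an iterated bundle of superspheres. It needs the volumes of the superspheres, a factorization of the volume element in each bundle, and parity reversion. The vanishing is read off at the end from the poles of the gamma function.

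We use none of these steps. We prove directly that
\begin{equation}\label{eq.main}
  \vol \st_r(\C{n|m})=(2\pi)^{mr}\,\vol \st_r(\C{n-m})\,.
\end{equation}
Split off from $\C{n|m}$ the largest summand of the form $\C{k|k}$, and let $N$ be the squared length of the part of a frame lying in it. An odd symmetry shows that $f(N)$ has the same integral as the constant $f(0)$, for any function $f$. If $N$ has no zeros, which is always the case for $rs>0$, the volume therefore vanishes. Otherwise one rescaling gives~\eqref{eq.main}.

The mechanism is not new. It is the dimensional reduction of Parisi and Sourlas~\cite{PS}, developed by Efetov and Wegner; see~\cite{KKG,KSG} for integrals over flat spaces of supervectors and rectangular supermatrices. On compact supermanifolds it is a case of the localization of Schwarz and Zaboronsky~\cite{SZ} (see also~\cite{Z}), which includes the vanishing of the volume when the odd symmetry has no zeros. Serganova and Sherman~\cite{SS} and Serganova and Vaintrob~\cite{SV} used localization at isolated points to find volumes of supergrassmannians and other homogeneous superspaces. Our contribution is to apply the idea to frames. There the vector field, the localizing function and a tubular neighborhood of its zeros can each be written in one line, so no general localization theorem is needed.

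Two points about the metric in the statement of~\cite{V} need adjustment. For $s=0$ the formula printed there holds for a slight modification of the induced metric, and for the induced metric itself it acquires a factor $2^{r(r-1)/2}$. We prove both versions. For $rs>0$ the induced metric can be degenerate, so we prove the vanishing for every invariant volume element.

Section~\ref{sec.cancel} introduces the odd vector field and proves the cancellation lemma. Section~\ref{sec.vol} derives the volumes, and Section~\ref{sec.concl} comments on the result. The Appendix fixes conventions and recalls the volumes of the ordinary manifolds involved.

\section{An odd symmetry and the cancellation lemma}\label{sec.cancel}

\subsection{Frames in $\C{n|m}$}

Functions and vector fields may be complex, and conjugation keeps the order of factors. A vector $u=(x\,|\,y)$ in $\C{n|m}$ of parity $\tilde u$ has coordinates $x^1,\dots,x^n$ of parity $\tilde u$ and $y^1,\dots,y^m$ of the opposite parity. The Hermitian form is\footnote{\,The sign of $i$ is immaterial: conjugating all coordinates reverses it.}
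\begin{equation*}
  \ip{u}{u'}=\sum_a x^a\,\overline{x'^a}+i(-1)^{\tilde u}\sum_a y^a\,\overline{y'^a}\,.
\end{equation*}
Put $|u|^2=\ip uu$ for even $u$ and $|u|^2=i\ip uu$ for odd $u$. The \emph{Stiefel supermanifold} $\st_{r|s}(\C{n|m})$, where $r\le n$ and $s\le m$, is the compact supermanifold of frames $u_1,\dots,u_{r+s}$ of $r$ even and $s$ odd vectors with
\begin{equation*}
  |u_j|^2=1\,,\qquad \ip{u_j}{u_l}=0\quad (j\ne l)\,.
\end{equation*}
For $s=0$ we write $\st_r(\C{n|m})$. Exchanging $x$ and $y$ identifies $\st_{0|s}(\C{n|m})$ with $\st_s(\C{m|n})$. On $\st_r(\C{n|m})$ we consider two $\un(n|m)$-invariant metrics,
\begin{equation}\label{eq.metrics}
  \delta s^2=\sum_j|\delta u_j|^2
  \qquad\text{and}\qquad
  \delta s_*^2=\delta s^2-\sum_{j<l}|\ip{\delta u_j}{u_l}|^2\,,
\end{equation}
where $\delta$ is the even differential. The first is the induced metric.

\subsection{The odd vector field}

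Let $k=\min(n,m)$. Decompose each vector as $u=v+w$, where
\begin{equation*}
  w=(x^1,\dots,x^k\,|\,y^1,\dots,y^k)\in\C{k|k}\,,\qquad v\in\C{n-k|m-k}\,.
\end{equation*}
Define an even function and an odd vector field by
\begin{equation*}
  N=\sum_j|w_j|^2\,,\qquad
  Q=\sum_j\sum_{a\le k}\Bigl(y_j^a\,\frac{\partial}{\partial x_j^a}
      -i\,\bar x_j^a\,\frac{\partial}{\partial \bar y_j^a}\Bigr)\,.
\end{equation*}

\begin{prop}
We have $Q^2=0$ and $N=Q\lambda$ for an odd function $\lambda$. The field $Q$ is tangent to $\st_{r|s}(\C{n|m})$ and preserves every $\un(n|m)$-invariant volume element on it.
\end{prop}

\begin{proof}
Since $Qy=Q\bar x=0$, we have $Q^2=0$. The Leibniz rule gives
\begin{equation}\label{eq.exact}
  \ip{w_j}{w_l}=Q\Bigl(i(-1)^{\tilde u_j}\sum_{a\le k}x_j^a\,\bar y_l^a\Bigr)\,.
\end{equation}
The cases $j=l$ provide $\lambda$. Applying $Q$ to~\eqref{eq.exact} shows that $Q$ annihilates all $\ip{w_j}{w_l}$, and hence all $\ip{u_j}{u_l}$. For an odd complex parameter $\tau$, the field $\tau Q+\bar\tau\bar Q$ moves every vector by the same infinitesimal linear map
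\begin{equation}\label{eq.rot}
  x^a\mapsto x^a+\tau y^a\,,\qquad y^a\mapsto y^a+i\bar\tau x^a\qquad(a\le k)\,.
\end{equation}
We have just seen that this map preserves the Hermitian form. So $Q$ comes from the complexified Lie superalgebra of $\un(n|m)$.
\end{proof}

\subsection{Cancellation}

Conditions such as $N\ne0$ or $N<1$ refer to the values of $N$ on the underlying manifold.

\begin{lemma}
Let $M$ be a compact supermanifold with a volume element $dV$. Let $Q$ be an odd vector field that preserves $dV$ and has $Q^2=0$, and let $N=Q\lambda$ be a real even function.

\textup{1.} If $N$ has no zeros, then $\vol M=0$.

\textup{2.} Suppose that the domain $N<1$ is the bundle of unit balls in a Euclidean vector bundle of rank $2d|2d$ over a compact Riemannian supermanifold $M_0$, and that $N=|w|^2$ for the fiber vector $w$. Suppose also that $dV$ comes from a metric which at $w=0$ equals $\delta s^2_{M_0}+|\delta w|^2$. Then $\vol M=(2\pi)^d\vol M_0$.
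\end{lemma}

\begin{proof}
Write a smooth function on the line as $f(t)=f(0)+t\,h(t)$. Since $QN=0$, we have $f(N)-f(0)=Q(\lambda\,h(N))$. The integral of this is zero, so
\begin{equation}\label{eq.f}
  f(0)\,\vol M=\int_M f(N)\,dV\,.
\end{equation}
For part 1, take $f$ with $f(0)=1$ that vanishes near the compact set of values of $N$.

For part 2, take $f(t)=\chi(t)\,e^{-t/\e^2}$, where $\chi(0)=1$ and $\chi$ has compact support in $(-1,1)$. Write $\chi(N)\,dV=\rho(b,w)\,dV_0(b)\,Dw$, where $dV_0$ and $Dw$ are the volume elements of $M_0$ and of the fiber. The function $\rho$ has compact support, and $\rho(b,0)=1$ by the assumption on the metric. The substitution $w\mapsto\e w$ has Berezinian $\e^{2d-2d}=1$, so~\eqref{eq.f} becomes
\begin{equation*}
  \vol M=\int\rho(b,\e w)\,e^{-|w|^2}\,dV_0(b)\,Dw\,.
\end{equation*}
Let $\e\to0$. After a partition of unity on $M_0$ and expansion in the odd variables, dominated convergence applies. The limit is $\vol M_0$ times the Gaussian integral over $\R{2d|2d}$, which is $(2\pi)^d$.
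\end{proof}

\section{Volumes of Stiefel supermanifolds, projective superspaces and superspheres}\label{sec.vol}

We use the Gaussian factor $g_{p|q}=\pi^{p/2}\,2^{q/2}$ of~\cite{V}. In the explicit formulas the metric is multiplied by $R^2$. In dimension $p|q$ this multiplies the volume by $R^{p-q}$, so we set $R=1$ in the proofs.

\subsection{The Stiefel supermanifold and the unitary supergroup}

\begin{theorem}\label{thm.stiefel}
\textup{1.} If $r>0$ and $s>0$, then $\st_{r|s}(\C{n|m})$ has volume zero for every $\un(n|m)$-invariant volume element.

\textup{2.} Let $r>0$ and $z=n-m$. For either metric in~\eqref{eq.metrics}, identity~\eqref{eq.main} holds, with right-hand side zero if $z<r$. Explicitly,
\begin{equation}\label{eq.stiefel}
  \vol\st_r(\C{n|m})=c\;g_D\,R^{r(2z-r)}\,
  \frac{(2\sqrt\pi)^r}{\G(z)\,\G(z-1)\cdots\G(z-r+1)}\,,
\end{equation}
where $D=r(2n-r)\,|\,2mr$ is the dimension, $c=1$ for $\delta s_*^2$, and $c=2^{r(r-1)/2}$ for $\delta s^2$.
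\end{theorem}

\begin{proof}
A zero of $N$ consists of $r$ orthonormal vectors in $\C{n-k}$ and $s$ orthonormal vectors in $\C{m-k}$. One of these two spaces is zero. So $N$ has no zeros if $rs>0$, and it has none if $r>0$ and $r>z$. In both cases the volume vanishes by the Proposition and part 1 of the Lemma. In the second case the right-hand side of~\eqref{eq.stiefel} is also zero.

Now let $s=0$ and $r\le z$, so that $k=m$ and $v_j\in\C z$. The equations of the Stiefel supermanifold say that the Gram matrix of the $v_j$ is $1-W$, where $W_{jl}=\ip{w_j}{w_l}$. The numerical part of $W$ is nonnegative, and the trace of $W$ is $N$. Hence for $N<1$ the Hermitian matrix $A=(1-W)^{1/2}$ is invertible and smooth in $w$, and the equations mean that
\begin{equation}\label{eq.tube}
  v_j=\sum_l A_{jl}\,e_l\qquad\text{with}\qquad(e_1,\dots,e_r)\in\st_r(\C z)\,.
\end{equation}
This identifies the domain $N<1$ with the product of $\st_r(\C z)$ and the unit ball in $(\C{m|m})^r=\R{2mr|2mr}$. Since $W$ is quadratic in $w$, at $w=0$ we have
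\begin{equation*}
  |\delta u_j|^2=|\delta e_j|^2+|\delta w_j|^2\,,\qquad
  \ip{\delta u_j}{u_l}=\ip{\delta e_j}{e_l}\,.
\end{equation*}
So part 2 of the Lemma applies to both metrics, with $d=mr$, and gives~\eqref{eq.main}. Substituting the ordinary volume~\eqref{eq.ordinary} gives~\eqref{eq.stiefel}.
\end{proof}

For $z\ge r$ the denominator in~\eqref{eq.stiefel} equals $G(z+1)/G(z-r+1)$, where $G$ is the Barnes function. With $c=1$ this is the final form of the answer in~\cite{V}. Since $\un(n|m)=\st_{n|m}(\C{n|m})$, part 1 contains the following.

\begin{coro}[Berezin]
If $nm>0$, the Haar volume of $\un(n|m)$ is zero.
\end{coro}

Two examples explain the adjustments mentioned in the Introduction.

\begin{example}
On $\un(2)=\st_2(\C2)$ with the induced metric, consider the tangent vector $\delta u_1=u_2$, $\delta u_2=-u_1$. It is orthogonal to the fiber of $(u_1,u_2)\mapsto u_1$ and has length $\sqrt2$, while its projection has length $1$. So this projection is not a Riemannian submersion, contrary to~\cite[Theorem~3]{V}. The volume is $8\pi^3$. The product $\vol\sph^3\cdot\vol\sph^1=4\pi^3$ is the volume for $\delta s_*^2$.
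\end{example}

\begin{example}
At the identity of $\un(1|1)$ the odd directions are given by~\eqref{eq.rot}. On them $|\delta u_1|^2+|\delta u_2|^2=i\bar\tau\tau+i\tau\bar\tau=0$, so this sum defines no volume element. The difference $|\delta u_1|^2-|\delta u_2|^2$ does define one, and part 1 of Theorem~\ref{thm.stiefel} covers every such invariant choice.
\end{example}

\subsection{Projective superspaces and Grassmannians}

The Grassmann supermanifold $\gr_r(\C{n|m})=\st_r(\C{n|m})/\un(r)$ carries the Fubini--Study metric, whose pullback to frames is $\sum_j|\delta u_j|^2-\sum_{j,l}|\ip{\delta u_j}{u_l}|^2$. In particular, $\pro^{n|m}=\gr_1(\C{n+1|m})$.

\begin{theorem}
For $0<r\le n$, $z=n-m$ and $D=2r(n-r)\,|\,2mr$,
\begin{equation*}
  \vol\gr_r(\C{n|m})=g_D\,R^{2r(z-r)}\prod_{j=0}^{r-1}\frac{\G(r-j)}{\G(z-j)}\,.
\end{equation*}
In particular,
\begin{equation*}
  \vol\pro^{n|m}=R^{2(n-m)}\,\frac{\pi^n\,2^m}{\G(n-m+1)}\,.
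\end{equation*}
\end{theorem}

\begin{proof}
The field $Q$ and the function $\lambda=i\sum_j\sum_{a\le k}x_j^a\bar y_j^a$ are $\un(r)$-invariant, so they descend to the quotient. There $Q$ preserves the volume element, because the metric is $\un(n|m)$-invariant. If $z<r$, then $N$ has no zeros and both sides vanish.

If $z\ge r$, the identification~\eqref{eq.tube} is $\un(r)$-equivariant. It makes the domain $N<1$ a bundle of unit balls of rank $2mr|2mr$ over $\gr_r(\C z)$, and the metric splits at $w=0$ as before. By the Lemma the volume is $(2\pi)^{mr}\vol\gr_r(\C z)$. It remains to use~\eqref{eq.ordgr}.
\end{proof}

\subsection{The supersphere}

The supersphere $\sph^{n|2m}\subset\R{n+1|2m}$ is given by $\sum(x^a)^2+2\sum\xi^\mu\eta^\mu=1$ and carries the induced metric.

\begin{theorem}
For all $n,m\ge0$,
\begin{equation}\label{eq.sphere}
  \vol\sph^{n|2m}=2R^{n-2m}\,\frac{\pi^{\frac{n+1}2}\,2^m}{\G\bigl(\frac{n+1}2-m\bigr)}\,.
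\end{equation}
\end{theorem}

\begin{proof}
Split off a summand $\R{2k|2k}=\C{k|k}$ with $k$ maximal, and write the equation as $|v|^2+|w|^2=1$ with $w\in\C{k|k}$. Use $Q$ and $N$ for the single even vector $w$. If $2k=n+1$, then $N$ has no zeros and both sides of~\eqref{eq.sphere} vanish. Otherwise the substitution $v=(1-|w|^2)^{1/2}e$, with $|e|^2=1$, and the Lemma give
\begin{equation*}
  \vol\sph^{n|2m}=(2\pi)^k\vol\sph^{n-2k|2m-2k}\,.
\end{equation*}
The right-hand side of~\eqref{eq.sphere} obeys the same rule. This leaves the ordinary case $m=0$ and the case $n=0$.

The supersphere $\sph^{0|2m}$ consists of the two graphs $x=\pm(1-\sigma)^{1/2}$ over $\R{0|2m}$, where $\sigma=2\sum\xi^\mu\eta^\mu$. Since $|\nabla\sigma|^2=4\sigma$, each graph has volume density $(1+|\nabla x|^2)^{1/2}=(1-\sigma)^{-1/2}$. Only the term with $\sigma^m$ contributes to the integral, and $(-\sigma)^m/m!$ has the same integral as $e^{-\sigma}$, namely $2^m$. Therefore
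\begin{equation*}
  \vol\sph^{0|2m}=2\cdot2^m\,m!\binom{-1/2}{m}=2\,\frac{\sqrt\pi\;2^m}{\G(\frac12-m)}\,.\qedhere
\end{equation*}
\end{proof}

\section{Concluding remarks}\label{sec.concl}

The constant $(2\pi)^d$ in the Lemma is $g_{2d|2d}$. Cancellation therefore preserves the normalized volume $\vol M/g_{\dim M}$, and this explains why that quantity depends only on differences of dimensions. The two kinds of zeros in Theorem~\ref{thm.stiefel}, for $rs>0$ and at the poles of the gamma function, have the same cause: the frame does not fit into the space left after cancellation.

We have not treated the Grassmann supermanifolds $\gr_{r|s}(\C{n|m})$ with $rs>0$, for which \cite{V} offers only a conjecture. Serganova and Sherman~\cite{SS} computed their volumes and found a formula that differs from the conjectured one.

\appendix

\section{Volume elements and ordinary volumes}

\subsection{Conventions on the Berezin integral}

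A Riemannian metric $g_{ab}$ defines the volume element $dV=\sqrt{\Ber(g_{ab})}\,Dx$. We choose its sign so that the Gaussian integral over each tangent space is positive. This choice is compatible with orthogonal sums and agrees with~\cite{V}:
\begin{equation*}
  \int_{\R{p|2q}}e^{-|w|^2}\,Dw=\pi^{p/2}\,2^q=g_{p|2q}\,.
\end{equation*}
If a vector field $Q$ preserves a volume element $dV$ on a compact supermanifold, then $\int(QF)\,dV=0$ for every function $F$. Indeed, by a partition of unity we may assume that $F$ is supported in a chart. There $(QF)\,dV=L_Q(F\,dV)$ is a sum of partial derivatives times $Dx$.

\subsection{Ordinary Stiefel and Grassmann manifolds}

The following formulas are well known; see~\cite{PWTH} for their dependence on the metric. For $1\le r\le z$, with $c$ as in Theorem~\ref{thm.stiefel},
\begin{align}
  \vol\st_r(\C z)&=c\,\prod_{j=0}^{r-1}\frac{2\pi^{z-j}}{\G(z-j)}\,,\label{eq.ordinary}\\
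  \vol\gr_r(\C z)&=\frac{\vol\st_r(\C z)}{\vol\st_r(\C r)}
    =\pi^{r(z-r)}\prod_{j=0}^{r-1}\frac{\G(r-j)}{\G(z-j)}\,.\label{eq.ordgr}
\end{align}
To check the constants, extend a frame locally to an orthonormal basis $e_1,\dots,e_z$ and put $\omega_{jl}=\ip{\delta e_j}{e_l}=-\bar\omega_{lj}$. Then $\delta s_*^2=\sum_{j\le r}\sum_{l\ge j}|\omega_{jl}|^2$. For fixed $e_1,\dots,e_{j-1}$ the inner sum is the metric of the unit sphere on which $e_j$ lies, and this gives~\eqref{eq.ordinary} with $c=1$. In $\delta s^2$ each of the $r(r-1)/2$ terms with $j<l\le r$ occurs twice, and each doubling doubles the volume element. The terms with $l>r$ form the metric of the Grassmannian and the others that of the fiber $\st_r(\C r)$, which gives~\eqref{eq.ordgr}.

\end{document}
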